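\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\x}{\mathfrak x}
\newcommand{\rr}{\mathfrak r}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\bra}[1]{\langle#1\rvert}

\title{The Moyal plane beyond translations:\\ inner functions, Connes' distance between remote states,\\ failure of Pythagoras equality}
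\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martinetti and Tomassini proved that Connes' distance between a state of the Moyal plane and its translate by $\kappa$ is $|\kappa|$. First, we find all the pairs of states whose distance is the length of the displacement of the barycentre, in any even dimension and with no moment assumption. They are the pairs whose purifications differ by a Schur function of a generator $K$ of translations. Every inner function $\Theta$ moves every state $\varphi$ by exactly $\varphi(|\Theta'|(K))$, translations being the case $\Theta(z)=e^{i|\kappa|z}$. Second, for two arbitrary states of finite energy on the plane, we compute the first correction to the Euclidean distance as they are moved apart. It is a Wasserstein distance of order $2$. Finally, we show that Pythagoras equality fails for pure states of the double Moyal plane, by the largest possible factor, and that the same happens for finite spectral triples.
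\end{abstract}

\tableofcontents

\section{Introduction}

The Moyal plane is among the simplest noncommutative spaces, yet few of its distances are known. For a spectral triple $(\A,\mathcal H,D)$, Connes' spectral distance \cite{Connes} between two states is
\begin{equation}
d_D(\varphi,\psi)\doteq\sup\{|\psi(f)-\varphi(f)| : f\in\A,\ \norm{[D,f]}\le1\}.
\end{equation}
On the Euclidean plane this is the Monge--Kantorovich distance $W_1$. On the Moyal plane \cite{Gayral}, it was computed between eigenstates of the harmonic oscillator in \cite{CDMW}. Martinetti and Tomassini \cite{MT} then showed that any state $\varphi$ and its translate $\varphi_\kappa$ satisfy
\begin{equation}\label{MT}
d_D(\varphi,\varphi_\kappa)=|\kappa|,
\end{equation}
and that such pairs obey Pythagoras equality in the product of the Moyal plane by $\C^2$. A shorter proof of \eqref{MT} is given in \cite{DLM}. To our knowledge, the exact values obtained since then all derive from these two families; see the surveys \cite{FW,Survey}.

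Our main result, theorem \ref{main}, gives the full range of validity of \eqref{MT}. Two states at finite distance have a well defined displacement $m(\varphi,\psi)$, which is the difference of their barycentres when these exist. One always has $d_D\ge|m|$, and we prove that
\begin{equation}
d_D(\varphi,\psi)=|m(\varphi,\psi)|\iff \Psi=\Theta(K)\Phi .
\end{equation}
Here $\Phi,\Psi$ are purifications of the states, $K$ generates the translations in some direction, and $\Theta$ is some contractive holomorphic function on the upper half-plane. For pure states, $\Phi,\Psi$ are the wave functions and $\Theta$ is scalar. Moreover, for any state $\varphi$ and any inner function $\Theta$, the image $\varphi_\Theta$ of $\varphi$ under the unitary $\Theta(K)$ satisfies
\begin{equation}\label{introformula}
d_D(\varphi,\varphi_\Theta)=\varphi\big(|\Theta'|(K)\big)\in[0,\infty].
\end{equation}
Formula \eqref{MT} is the case $\Theta(z)=e^{i|\kappa|z}$. The formula of \cite{CDMW} is likewise the case $\Theta(z)=z^k$ of a formula for inner functions of the disc (proposition \ref{radial}).

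The second result, theorem \ref{far}, concerns arbitrary pairs. If $\varphi,\psi$ are states of the Moyal plane with finite second moments and $e$ is a unit vector, then
\begin{equation}\label{introfar}
\lim_{R\to+\infty}\Big(d_D(\varphi,\psi_{Re})^2-|m(\varphi,\psi_{Re})|^2\Big)=W_2(\nu_\varphi,\nu_\psi)^2,
\end{equation}
where $\nu_\varphi,\nu_\psi$ are the centred laws of the coordinate orthogonal to $e$.

The third result deals with Pythagoras relations. The constant $\sqrt2$ in the Pythagoras inequalities of \cite{MT} is known to be optimal for mixed states \cite{DMP}. Whether equality always holds for \emph{pure} states of a product of unital spectral triples was left open by D'Andrea \cite{DA}. We show that $\sqrt2$ is optimal for pure states too, on the Moyal plane and among matrix algebras (theorem \ref{sharp}). Among the pure states with $d_D=|m|$, translates are the only ones to satisfy Pythagoras equality for every separation of the two sheets (theorem \ref{rigid}).

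Several tools are borrowed. The starting point is the dual formula of D'Andrea and Martinetti \cite{DMdual}. The function $\Theta$ is built by the ``lurking isometry'' argument of interpolation theory \cite{AM}. The link between inner functions and causality is classical in scattering theory \cite{LP}, where $|\Theta'|$ is Wigner's time delay \cite{Wigner}. Transport distances between Husimi measures go back to \cite{ZS}, and comparisons with quantum distances up to $O(\sqrt\hbar)$ are familiar in semiclassical analysis \cite{GMP,Laf}. An error of that size is too large for \eqref{introfar}, and we remove it by combining squeezing with a drift.

Section 2 fixes the framework. Section 3 proves the main theorem and section 4 proves \eqref{introfar}. Section 5 is about Pythagoras relations, and section 6 contains applications.

\medskip
\noindent{\bf Notations and terminology.} The states $\varphi,\psi$ have density matrices $\rho,\sigma$, and $\norm\cdot_1$ is the trace norm. Hilbert spaces are separable. A \emph{purification} of a positive trace class operator $X$ on $H$ is a vector $C\in H\otimes\E$ with $\Tr_\E\ket C\bra C=X$. We write $W_p$ for the Wasserstein distance of order $p$. By Kantorovich duality \cite{Villani}, $W_1(\nu,\nu')\in[0,\infty]$ is the supremum of $\int g\,d(\nu'-\nu)$ over the bounded $1$-Lipschitz functions $g$, or equivalently over those in $C_c^\infty$.

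\section{Moyal space}

We describe the spectral triple in the Schr\"odinger representation, referring to \cite{Gayral,MT} for details, and then put the dual formula in the form that we need.

\subsection{Spectral triple}

Let $\x=(\mathfrak q_1,\dots,\mathfrak q_N,\mathfrak p_1,\dots,\mathfrak p_N)$ be the coordinate operators on $H=L^2(\R^N)$, with $[\mathfrak q_j,\mathfrak p_l]=i\theta\delta_{jl}$ and $\theta>0$. The Moyal algebra $\A$ consists of the Schwartz functions $f(x)=\int\check f(\xi)e^{i\xi\cdot x}d\xi$ on $\R^{2N}$, identified with the operators $\int\check f(\xi)e^{i\xi\cdot\x}d\xi$. Its closure is the algebra of compact operators, so every state has a density matrix.

The Dirac operator is $D=-i\gamma^\mu\partial_\mu$, with selfadjoint Euclidean Dirac matrices $\gamma^\mu$. We put $\gamma(\xi)\doteq\xi_\mu\gamma^\mu$. The representation of the spectral triple is a multiple of the Schr\"odinger one, so that
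\begin{equation}
\norm{[D,f]}=\norm{\nabla f},\qquad \nabla f\doteq\partial_\mu f\otimes\gamma^\mu .
\end{equation}
For a unit vector $e$, the anticommutator of $\nabla f$ with $\gamma(e)$ is $2\partial_ef\otimes 1$. Hence $\norm{\partial_ef}\le\norm{\nabla f}$.

A trace class operator $Y$ is determined by the bounded continuous function $\hat Y(\xi)\doteq\Tr(Ye^{i\xi\cdot\x})$, since $\Tr(Yf)=\int\check f\,\hat Y$.

\subsection{Translations}

Fix a unit vector $e$ and let $\x_e\doteq e\cdot\x$. Let $K=K_e$ be the real linear combination of the coordinates such that $e^{-itK}\x\, e^{itK}=\x+te$. For instance, $K=-\mathfrak p_1/\theta$ when $\x_e=\mathfrak q_1$. We write
\[
Y_t\doteq e^{itK}Ye^{-itK},\qquad\text{so that}\qquad \hat Y_t(\xi)=e^{ite\cdot\xi}\,\hat Y(\xi).
\]
The translate $\varphi_{te}$ is the state with density matrix $\rho_t$. By the Stone--von Neumann theorem, $H\simeq L^2(\R,H_0)$ with $K$ acting as multiplication by the variable $k$. For $N=1$ one has $H_0=\C$. We denote by $Y(k,k')$ the kernel of $Y$ in this representation.

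\begin{lem}\label{flow}
For trace class operators $X,Y$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Tr(Yf)=\Tr(X\partial_ef)$ for all $f\in\A$;
\item[(b)] $X_t-X=\int_0^tY_s\,ds$ for all $t\in\R$.
\end{enumerate}
When they hold, $Y(k,k')=i(k-k')X(k,k')$ almost everywhere. In particular $Y$ determines $X$.
\end{lem}
\begin{proof}
Both conditions amount to $\hat Y(\xi)=i(e\cdot\xi)\hat X(\xi)$. The kernel of $Y_s$ is $e^{is(k-k')}Y(k,k')$. Write (b) in terms of kernels for rational $t$, divide by $t$ and let $t\to0$.
\end{proof}

Let $\chi_R$ be the spectral projection of $\x_e$ on $[-R,R]$, and $g_R(x)\doteq\max(-R,\min(x,R))$. Since $\int_0^\infty1_{[-R,R]}(x+t)\,dt=R-g_R(x)$, any selfadjoint trace class operator $Y$ satisfies
\begin{equation}\label{escape}
\int_0^\infty\norm{\chi_RY_t\chi_R}_1\,dt\le2R\norm Y_1,\qquad
\int_0^\infty\Tr(\chi_RY_t)\,dt=\Tr\big(Y(R-g_R(\x_e))\big).
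\end{equation}
This is Tonelli's theorem when $Y\ge0$, and the general case follows from $Y=Y^+-Y^-$.

\begin{lem}\label{oned}
Let $\nu,\nu'$ be probability measures on $\R$ whose characteristic functions satisfy $\hat\nu'(s)-\hat\nu(s)=is\hat Y(se)$, with $Y$ trace class. Then $W_1(\nu,\nu')\le\norm Y_1$.
\end{lem}
\begin{proof}
By Fourier inversion, $\int g\,d(\nu'-\nu)=\Tr(Yg'(\x_e))$ for any $g\in C_c^\infty(\R)$.
\end{proof}

\subsection{Currents}

For a trace class operator $Z$ on $H\otimes\C^M$ and an $M\times M$ matrix $B$, let $Z_B\doteq\Tr_{\C^M}(Z(1\otimes B))$. One has $\norm{Z_B}_1\le\norm B\norm Z_1$. The next lemma is the dual formula of \cite{DMdual} in our setting.

\begin{lem}\label{current}
If $d_D(\varphi,\psi)<\infty$, there is a selfadjoint operator $Z$, called a current, such that $\norm Z_1=d_D(\varphi,\psi)$ and
\begin{equation}\label{cont}
\hat\sigma(\xi)-\hat\rho(\xi)=i\xi_\mu\hat Z_{\gamma^\mu}(\xi).
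\end{equation}
\end{lem}
\begin{proof}
The linear form $\nabla f\mapsto\psi(f)-\varphi(f)$ has norm $d_D(\varphi,\psi)$ on a space of compact operators. By the Hahn--Banach theorem it equals $\Tr(Z\,\cdot)$ for some $Z$ with that trace norm. Since $(\nabla f)^*=\nabla(f^*)$, we may replace $Z$ by $(Z+Z^*)/2$. The identity $\psi(f)-\varphi(f)=\Tr(Z_{\gamma^\mu}\partial_\mu f)$ for all $f$ is \eqref{cont}.
\end{proof}

\begin{lem}\label{sat}
Let $Z=Z^*$, and let $G$ be a selfadjoint unitary matrix with $\Tr Z_G\ge\norm Z_1$. Then $Z_G\ge0$, and $Z_B=Z_{GBG}$ for all $B$. In particular $Z_B=0$ when $B$ anticommutes with $G$.
\end{lem}
\begin{proof}
The trace of $Z(1\otimes G)$ equals its trace norm, so this operator is positive. It is thus selfadjoint, which means that $Z$ commutes with $1\otimes G$.
\end{proof}

\section{Spectral distance between aligned states}

We first reduce the equality $d_D=|m|$ to the positivity of one operator $X$. We then pass from a Schur function to $X$, and from $X$ back to a Schur function.

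\subsection{Lower bound}

Assume $d_D(\varphi,\psi)<\infty$. By \eqref{cont}, $\hat\sigma-\hat\rho$ is differentiable at the origin, even if neither term is. We define the \emph{displacement} $m=m(\varphi,\psi)\in\R^{2N}$ by
\begin{equation}
m^\mu\doteq-i\frac{\partial(\hat\sigma-\hat\rho)}{\partial\xi_\mu}(0)=\Tr Z_{\gamma^\mu}.
\end{equation}
It equals $\psi(\x)-\varphi(\x)$ when the states have first moments. Since $e\cdot m=\Tr Z_{\gamma(e)}\le\norm Z_1$ for every unit vector $e$,
\begin{equation}\label{lower}
d_D(\varphi,\psi)\ge|m(\varphi,\psi)|.
\end{equation}
Lemma \ref{oned} and \eqref{cont} also give
\begin{equation}\label{lowerR}
d_D(\varphi,\psi)\ge\Tr\big((\sigma-\rho)\,g_R(\x_e)\big)\qquad\forall R>0.
\end{equation}

\begin{defi}
The pair $(\varphi,\psi)$ is \emph{aligned along $e$} if $d_D(\varphi,\psi)<\infty$ and $m(\varphi,\psi)=d_D(\varphi,\psi)\,e$.
\end{defi}

Thus \eqref{lower} is an equality exactly when the pair is aligned along some unit vector.

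\begin{prop}\label{positive}
The pair $(\varphi,\psi)$ is aligned along $e$ if and only if there is a positive trace class operator $X$ such that
\begin{equation}\label{X}
\psi(f)-\varphi(f)=\Tr(X\partial_ef)\qquad\forall f\in\A.
\end{equation}
In that case $d_D(\varphi,\psi)=\Tr X$.
\end{prop}
\begin{proof}
Such an $X$ gives $d_D\le\Tr X$ and $m=(\Tr X)e$, and we conclude by \eqref{lower}. Conversely, for an aligned pair lemma \ref{sat} applies with $G=\gamma(e)$. So $X\doteq Z_{\gamma(e)}$ is positive and $Z_{\gamma(\xi)}=0$ for $\xi\perp e$. Then \eqref{cont} reduces to \eqref{X}.
\end{proof}

\subsection{Schur functions}

A \emph{Schur function} on a Hilbert space $\E$ is a holomorphic map $\Theta$ from the upper half-plane to the contractions of $\E$. We use four classical facts \cite{SNF,AM,Koosis,Sarason}.
\begin{enumerate}
\item[(S1)] (Fatou) $\Theta$ has a strong nontangential limit $\Theta(k)$ at almost every $k\in\R$.
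\item[(S2)] (Pick) The kernel $\big(1-\Theta(z')^*\Theta(z)\big)/\big({-i}(z-\bar z')\big)$ is positive semidefinite.
\item[(S3)] (Luzin--Privalov) A scalar holomorphic function on the half-plane with nontangential limit $0$ on a set of positive measure vanishes identically.
\item[(S4)] (Julia--Carath\'eodory) For scalar $\Theta$, the quotient $(1-|\Theta(z)|^2)/(2\im z)$ has a nontangential limit $|\Theta'|(k)\in[0,\infty]$ at every $k\in\R$. It is at most $|\Theta'|(k)$ on the vertical line above $k$. If $|\Theta'|(k)<\infty$, then $\Theta'(z)-i|\Theta'|(k)\,\Theta(z)\to0$ as $z\to k$ nontangentially.
\end{enumerate}
A scalar Schur function is \emph{inner} if $|\Theta(k)|=1$ almost everywhere. Where an inner function extends holomorphically across $\R$, $|\Theta'|$ is the modulus of its derivative. The operator $\Theta(K)$ acts on $H\otimes\E=L^2(\R,H_0\otimes\E)$ as multiplication by $1\otimes\Theta(k)$.

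\begin{prop}\label{direct}
Let $\Phi,\Psi\in H\otimes\E$ be purifications of $\rho,\sigma$ such that $\Psi=\Theta(K_e)\Phi$ for a Schur function $\Theta$. Then
\begin{equation}\label{limR}
d_D(\varphi,\psi)=\lim_{R\to\infty}\Tr\big((\sigma-\rho)g_R(\x_e)\big)\le\liminf_{\epsilon\to0^+}\frac{1-\norm{\Theta(K+i\epsilon)\Phi}^2}{2\epsilon},
\end{equation}
where the trace is nonnegative and nondecreasing in $R$. If the distance is finite, the pair is aligned along $e$.
\end{prop}
\begin{proof}
i) Let $\sigma^\epsilon$ be the operator purified by $\Theta(K+i\epsilon)\Phi$. By (S1) and dominated convergence, $\norm{\sigma^\epsilon-\sigma}_1\to0$. Define the trace class operator
\[
X^\epsilon\doteq\int_0^\infty e^{-2\epsilon t}(\rho-\sigma^\epsilon)_t\,dt,\qquad
X^\epsilon(k,k')=\frac{(\rho-\sigma^\epsilon)(k,k')}{2\epsilon-i(k-k')}.
\]
Its trace is the quotient in \eqref{limR}. For $\eta\in H$, the function $v(k)\doteq(\bra{\eta(k)}\otimes1)\Phi(k)$ is in $L^1(\R,\E)$. With $z=k+i\epsilon$ and $z'=k'+i\epsilon$, (S2) gives
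\[
\langle\eta,X^\epsilon\eta\rangle=\iint\frac{\langle v(k'),(1-\Theta(z')^*\Theta(z))v(k)\rangle}{-i(z-\bar z')}\,dk\,dk'\ge0.
\]

ii) By \eqref{escape}, as $\epsilon\to0$ the operator $\chi_RX^\epsilon\chi_R$ converges in trace norm to
\[
X^{(R)}\doteq\int_0^\infty\chi_R(\rho-\sigma)_t\chi_R\,dt,\qquad \Tr X^{(R)}=\Tr\big((\sigma-\rho)g_R(\x_e)\big).
\]
Hence $X^{(R)}\ge0$ and $\Tr X^{(R)}\le\liminf\Tr X^\epsilon$. Since $X^{(R)}=\chi_RX^{(R')}\chi_R$ for $R'\ge R$, these traces increase to a limit $L\le\liminf \Tr X^\epsilon$. If $L=\infty$, the distance is infinite by \eqref{lowerR}.

iii) If $L<\infty$, the $X^{(R)}$ are uniformly bounded. They are therefore the compressions $\chi_RX\chi_R$ of a single positive operator $X$, which has trace $L$. For $\eta$ in $\bigcup_R\chi_RH$ one has
\[
\langle\eta,X\eta\rangle=\int_0^\infty\langle\eta,(\rho-\sigma)_s\eta\rangle\,ds .
\]
This dense subspace is invariant under $e^{-itK}$. Replacing $\eta$ by $e^{-itK}\eta$ and subtracting, we obtain $X_t-X=\int_0^t(\sigma-\rho)_s\,ds$. By lemma \ref{flow} and proposition \ref{positive}, the pair is aligned and its distance is $L$.
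\end{proof}

\begin{prop}\label{converse}
Let $(\varphi,\psi)$ be aligned along $e$, with $X$ as in \eqref{X}. Let $\Phi,\Psi\in H\otimes\E$ be any purifications of $\rho,\sigma$. Then $\Psi=\Theta(K_e)\Phi$ for some Schur function $\Theta$ on $\E$. If $\E=\C$, then for every bounded Borel function $g$,
\begin{equation}\label{lawX}
\Tr\big(Xg(K)\big)=\int g(k)\,|\Theta'|(k)\,\norm{\Phi(k)}^2dk .
\end{equation}
\end{prop}
\begin{proof}
i) Choose a purification $C\in H\otimes\F$ of $X$ that lies in $H\otimes\F_0$, for a closed subspace $\F_0\subset\F$ of infinite codimension. Put
\[
\zeta(k)\doteq\frac{k-i}{k+i},\qquad\beta(k)\doteq\frac{\sqrt2}{k+i},\qquad\text{so that}\qquad
1-\zeta(k)\overline{\zeta(k')}=-i(k-k')\beta(k)\overline{\beta(k')}.
\]
By lemma \ref{flow}, $(\sigma-\rho)(k,k')=i(k-k')X(k,k')$. Therefore
\[
X+\beta(K)\sigma\beta(K)^*=\zeta(K)X\zeta(K)^*+\beta(K)\rho\beta(K)^* .
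\]
In other words, the vectors $\zeta C\oplus\beta\Phi$ and $C\oplus\beta\Psi$ of $H\otimes(\F\oplus\E)$ purify the same operator. Thus
\[
(\bra\eta\otimes1)(\zeta C\oplus\beta\Phi)\longmapsto(\bra\eta\otimes1)(C\oplus\beta\Psi),\qquad\eta\in H,
\]
is a well defined isometry between two subspaces of $\F_0\oplus\E$. Both have infinite dimensional orthogonal complements in $\F\oplus\E$, so the isometry extends to a unitary $U=(U_{jl})_{j,l=1,2}$ of $\F\oplus\E$. For almost every $k$, omitting the identity of $H_0$,
\begin{equation}\label{coll}
(1-\zeta U_{11})C(k)=\beta U_{12}\Phi(k),\qquad \beta\Psi(k)=\zeta U_{21}C(k)+\beta U_{22}\Phi(k).
\end{equation}

ii) For $\im z>0$ and $w=(z-i)/(z+i)$, define
\[
\Theta(z)\doteq U_{22}+wU_{21}(1-wU_{11})^{-1}U_{12}.
\]
If $c=(1-wU_{11})^{-1}U_{12}y$, then $U(wc\oplus y)=c\oplus\Theta(z)y$. Hence
\begin{equation}\label{energy}
\norm y^2-\norm{\Theta(z)y}^2=(1-|w|^2)\norm c^2=\frac{4\im z}{|z+i|^2}\norm c^2,
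\end{equation}
and $\Theta$ is a Schur function.

iii) Eigenvectors of a contraction for distinct unimodular eigenvalues are orthogonal. So $T\doteq\zeta(k)U_{11}$ has no nonzero fixed vector, except for countably many $k$. For the other $k$, the mean ergodic theorem gives
\[
(1-rT)^{-1}(1-T)=1-(1-r)T(1-rT)^{-1}\longrightarrow1\quad\text{strongly as }r\to1^-.
\]
Take $w=r\zeta(k)$, so that $z\to k$ nontangentially, and $y=\beta(k)\Phi(k)$. The first equation of \eqref{coll} shows that $c\to C(k)$. The second one then shows that $\Theta(z)\Phi(k)\to\Psi(k)$. This proves $\Psi=\Theta(K)\Phi$.

When $\E=\C$, divide \eqref{energy} by $2|\beta(k)|^2\im z$ and pass to the limit. This gives $|\Theta'|(k)\norm{\Phi(k)}^2=\norm{C(k)}^2$ almost everywhere, both sides being zero where $\Phi(k)=0$. Hence \eqref{lawX}.
\end{proof}

\subsection{Main result}

\begin{thm}\label{main}
On the Moyal space of any dimension $2N$, the following holds.
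\begin{enumerate}
\item Let $\varphi,\psi$ be states at finite distance, with purifications $\Phi,\Psi\in H\otimes\E$. Then $d_D(\varphi,\psi)\ge|m(\varphi,\psi)|$. Equality holds if and only if $\Psi=\Theta(K_e)\Phi$ for some unit vector $e$ and some Schur function $\Theta$ on $\E$, and then $m=|m|e$. For pure states one may take $\E=\C$.
\item Let $\varphi$ be any state and $\mu$ the law of $K=K_e$ in $\varphi$. Let $\Theta$ be a scalar Schur function with $|\Theta|=1$ $\mu$-almost everywhere, for instance an inner function. Then the state $\varphi_\Theta$ with density matrix $\Theta(K)\rho\,\Theta(K)^*$ satisfies
\begin{equation}\label{formula}
d_D(\varphi,\varphi_\Theta)=\int_\R|\Theta'|\,d\mu\in[0,\infty].
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
The first point follows from \eqref{lower} and propositions \ref{direct} and \ref{converse}.

For the second, \eqref{limR} and (S4) give $d_D(\varphi,\varphi_\Theta)\le\int|\Theta'|d\mu$. This settles the case of an infinite distance. Suppose that $\varphi$ is pure, with wave function $\Phi$, and that the distance is finite. The pair is aligned by proposition \ref{direct}. Proposition \ref{converse}, applied to $\Phi$ and $\Theta(K)\Phi$, provides a Schur function that agrees with $\Theta$ almost everywhere on $\{\Phi\ne0\}$. By (S3) it is $\Theta$ itself. Then \eqref{lawX} with $g=1$ is \eqref{formula}.

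An arbitrary state is a countable convex combination of pure states, each of which satisfies the hypothesis on $\Theta$. By monotone convergence, both the limit in $R$ in \eqref{limR} and the integral in \eqref{formula} are additive over such a combination. Hence the result.
\end{proof}

\subsection{Discussion on the optimal element}

From now on $N=1$. The function $\Theta(z)=e^{itz}$, $t\ge0$, gives back \eqref{MT}. Let us give two other examples. In the ground state $\omega_0$ of the oscillator, $d\mu=\sqrt{\theta/\pi}\,e^{-\theta k^2}dk$. The Blaschke factor $\Theta(z)=(z-ib)/(z+ib)$, $b>0$, has $|\Theta'|=2b/(k^2+b^2)$, so that
\[
d_D\big(\omega_0,(\omega_0)_\Theta\big)=2\sqrt{\pi\theta}\;e^{\theta b^2}\operatorname{erfc}(b\sqrt\theta).
\]
The functions $e^{-it/z}$, $t\ge0$, are inner with $|\Theta'|=t/k^2$. If $\varphi(K^{-2})<\infty$, the orbit of $\varphi$ under $e^{-it/K}$, $t\in\R$, is therefore a geodesic line with speed $\varphi(K^{-2})$.

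For all aligned pairs the optimal element is, up to regularization, the coordinate $\x_e$. On the Euclidean plane, a coordinate is optimal for every shear $(q,p)\mapsto(q+v(p),p)$ with $v\ge0$. On the Moyal plane, analyticity is required as well. For instance, the shear $e^{iK^3}$ displaces a Schwartz pure state by $m=3\varphi(K^2)e$. Since $e^{iz^3}$ is unbounded on the half-plane, (S3) and theorem \ref{main} show that the distance is strictly greater than $|m|$.

Inner functions also appear with the radial optimal element. Let $\ket n$ be the eigenbasis of the oscillator, $\omega_n$ the corresponding states, and $a=(\mathfrak q+i\mathfrak p)/\sqrt{2\theta}$. For $f=f^*$,
\begin{equation}\label{Fock}
\norm{\nabla f}=\sqrt{2/\theta}\;\norm{[a,f]},\qquad [a,f]_{jl}=\sqrt{j+1}\,f_{j+1,l}-\sqrt l\,f_{j,l-1}.
\end{equation}
Define the shift $V\ket n\doteq\ket{n+1}$ and the radius
\[
\rr\ket n\doteq r_n\ket n,\qquad r_n\doteq\sqrt{\theta/2}\,\sum_{j=1}^nj^{-1/2}.
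\]
By \eqref{Fock}, $\norm{\nabla g(\rr)}\le1$ for any real $1$-Lipschitz function $g$ with compact support.

\begin{prop}\label{radial}
Let $\Theta$ be an inner function of the unit disc and $\varphi$ a state with $\varphi(\rr)<\infty$. If $\sigma=\Theta(V)\rho\,\Theta(V)^*$, then $d_D(\varphi,\psi)=\psi(\rr)-\varphi(\rr)$.
\end{prop}
\begin{proof}
The elements $\min(\rr-r_n,0)$ give the lower bound, so we may assume $\psi(\rr)<\infty$. Consider the matrix $Q\doteq\sum_{j\ge0}V^j(\rho-\sigma)V^{*j}$, whose entries are finite sums. When $\rho=\ket\Phi\bra\Phi$, let $T$ be the lower triangular Toeplitz matrix with first column $\Phi$. It commutes with the isometry $\Theta(V)$, so $Q=T(1-\Theta(V)\Theta(V)^*)T^*$ is positive semidefinite. By linearity, $Q$ is positive semidefinite for every $\rho$.

By the Schur product theorem, the same holds for $P_{jl}\doteq Q_{jl}/(\sqrt{j+1}+\sqrt{l+1})$. Since $Q_{nn}=\sum_{j>n}(\sigma-\rho)_{jj}$, we have $\sqrt{2\theta}\,\Tr P=\psi(\rr)-\varphi(\rr)$, and $P$ is trace class. From $a=(a^*a+1)^{1/2}V^*$ we get the matrix identity
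\[
[VP,a]+[VP,a]^*=VQV^*-Q=\sigma-\rho .
\]
So any finite selfadjoint matrix $f$ satisfies
\[
|\psi(f)-\varphi(f)|=\big|2\re\Tr(VP[a,f])\big|\le\sqrt{2\theta}\,\Tr P\;\norm{\nabla f}.
\]
The result follows, because finite matrices are dense in $\A$ for the Schwartz topology and selfadjoint elements suffice to compute $d_D$.
\end{proof}

\section{Arbitrary states}

We now drop the alignment hypothesis. We bound $d_D$ on both sides by classical transport distances, with two free parameters, and then tune these parameters to obtain \eqref{introfar}.

\subsection{Monge--Kantorovich distance between Husimi measures}

Fix an orthonormal basis $e,e^\perp$ of $\R^2$ and $s>0$. Let $\Pi$ be the squeezed vacuum with
\[
\hat\Pi(\xi)=\exp\Big(-\frac\theta4\big(s^{-1}(e\cdot\xi)^2+s\,(e^\perp\!\cdot\xi)^2\big)\Big),
\]
and $\Pi_x$ its translate by $x\in\R^2$. One has $(2\pi\theta)^{-1}\int\Pi_x\,dx=1$. The Husimi measure $\mathcal Q\varphi\doteq(2\pi\theta)^{-1}\varphi(\Pi_x)\,dx$ is the probability measure with characteristic function $\hat\rho\,\hat\Pi$. Let $\Xi$ be a Gaussian vector with characteristic function $\hat\Pi^2$. Its variance is $\theta/s$ along $e$ and $\theta s$ along $e^\perp$.

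\begin{prop}\label{husimi}
For any states $\varphi,\psi$, any $s>0$ and any $\kappa\in\R^2$,
\[
W_1(\mathcal Q\varphi,\mathcal Q\psi)\le d_D(\varphi,\psi)\le W_1(\mathcal Q\varphi_\kappa,\mathcal Q\psi_{-\kappa})+2\,\Ex|\kappa+\Xi| .
\]
\end{prop}
\begin{proof}
Let $g\in C_c^\infty(\R^2)$ be real and $1$-Lipschitz. Then $f=(2\pi\theta)^{-1}\int g(x)\Pi_x\,dx$ is in $\A$, and
\[
\nabla f=(2\pi\theta)^{-1}\int\Pi_x\otimes\gamma(\operatorname{grad}g(x))\,dx
\]
lies between $-1$ and $1$. As $\varphi(f)=\int g\,d\mathcal Q\varphi$, the lower bound follows.

Let $\mathcal B\varphi$ be the state with density matrix $\int\Pi_x\,d\mathcal Q\varphi(x)$. Its characteristic function is $\hat\rho\,\hat\Pi^2$, so $\mathcal B\varphi=\Ex\,\varphi_\Xi$. The joint convexity of $d_D$ and \eqref{MT} give
\[
d_D(\mathcal B\varphi,\mathcal B\psi)\le W_1(\mathcal Q\varphi,\mathcal Q\psi),\qquad d_D(\varphi,\mathcal B\varphi_{\pm\kappa})\le\Ex|\kappa+\Xi|
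\]
for all states. Apply the triangle inequality to $\varphi,\ \mathcal B\varphi_\kappa,\ \mathcal B\psi_{-\kappa},\ \psi$.
\end{proof}

For $s=1$ and $\kappa=0$, this determines the distance between any two states up to $\sqrt{2\pi\theta}$.

\subsection{Remote states}

\begin{thm}\label{far}
Let $\varphi,\psi$ be states of the Moyal plane with finite second moments, and $m=\psi(\x)-\varphi(\x)$. Let $w$ be the $W_2$ distance between the laws of $\x_{e^\perp}$ in $\varphi$ and in $\psi$. Then, as $R\to+\infty$,
\[
d_D(\varphi,\psi_{Re})=R+e\cdot m+\frac{w^2}{2R}+o\Big(\frac1R\Big).
\]
\end{thm}

This is \eqref{introfar}, since centring the two laws subtracts $(e^\perp\!\cdot m)^2$ from $w^2$.

\begin{proof}
Translating $\psi$ along $e$, we may assume $e\cdot m=0$. The marginals of the Husimi measures are the laws of the coordinates convolved with centred Gaussians, of variance $\theta s/2$ along $e^\perp$. So the $W_2$ distance $w_s$ between their $e^\perp$-marginals tends to $w$ as $s\to0$. For $y=y_1e+y_2e^\perp$, put
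\[
c_R(y)\doteq2R\big(|Re+y|-R-y_1\big).
\]
Then $0\le c_R(y)\le|y|^2$, and $c_R(y)\to y_2^2$ locally uniformly. If $y$ is a square integrable random vector with $\Ex y_1=0$, dominated convergence gives
\begin{equation}\label{expand}
\Ex|Re+y|=R+\frac{\Ex c_R(y)}{2R}=R+\frac{\Ex y_2^2+o(1)}{2R}.
\end{equation}
For any coupling $(x,x')$ of $\mathcal Q\varphi$ and $\mathcal Q\psi$, the difference $y=x'-x$ is such a vector.

i) \emph{Lower bound.} By proposition \ref{husimi}, $2R(d_D(\varphi,\psi_{Re})-R)$ is at least the minimum of $\Ex c_R(y)$ over all couplings. The set of couplings is weakly compact, so from any sequence $R\to\infty$ we can extract one along which minimizers converge. Since $c_R\ge0$ converges locally uniformly, the lower limit of the minima is at least $\Ex y_2^2$ for the limit coupling, hence at least $w_s^2$. Now let $s\to0$.

ii) \emph{Upper bound.} Extend an optimal coupling of the $e^\perp$-marginals to a coupling of $\mathcal Q\varphi$ and $\mathcal Q\psi$, so that $\Ex y_2^2=w_s^2$. For $0<\epsilon<1/2$, apply proposition \ref{husimi} to $\varphi$ and $\psi_{Re}$ with $\kappa=\epsilon Re$:
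\[
d_D(\varphi,\psi_{Re})\le\Ex|(1-2\epsilon)Re+y|+2\,\Ex|\epsilon Re+\Xi|.
\]
Using \eqref{expand} for both terms,
\[
\limsup_{R\to\infty}\,2R\big(d_D(\varphi,\psi_{Re})-R\big)\le\frac{w_s^2}{1-2\epsilon}+\frac{2\theta s}\epsilon .
\]
Let $s\to0$, and then $\epsilon\to0$.
\end{proof}

\section{Pythagoras relations}

\subsection{The double Moyal plane}

Let $\gamma^1,\gamma^2,\gamma^3$ be the Pauli matrices and $\A^+$ the minimal unitization of $\A$. The double Moyal plane of \cite{MT} has algebra $\A^+\otimes\C^2$ and Dirac operator $D'=D\otimes1+\ell^{-1}\gamma^3\otimes\gamma^1$, where $\ell>0$ is the distance between the sheets. We write $d'(\varphi,\psi)$ for the spectral distance between $\varphi$ on the first sheet and $\psi$ on the second.

Parametrize the elements of the algebra as $(u-\frac\ell2h,\,u+\frac\ell2h)$ with $u,h\in\A^+$. Put
\[
\Gamma^\mu\doteq\gamma^\mu\otimes1\quad(\mu=1,2),\qquad\Gamma^0\doteq-\gamma^3\otimes\gamma^2,\qquad S\doteq1\otimes\gamma^3.
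\]
The three matrices $\Gamma$ anticommute. The matrix $S$ commutes with $\Gamma^1,\Gamma^2$ and anticommutes with $\Gamma^0$. The commutator with $iD'$ is
\[
\nabla'(u,h)=\partial_\mu u\otimes\Gamma^\mu+h\otimes\Gamma^0-\tfrac\ell2\,\partial_\mu h\otimes\Gamma^\mu S,
\]
so that
\begin{equation}\label{dprime}
d'(\varphi,\psi)=\sup\Big\{\big|(\psi-\varphi)(u)+\tfrac\ell2(\psi+\varphi)(h)\big| : \norm{\nabla'(u,h)}\le1\Big\}.
\end{equation}
With $d=d_D(\varphi,\psi)$, it is shown in \cite[\S5]{MT} that
\begin{equation}\label{pyth}
\sqrt{d^2+\ell^2}\le d'(\varphi,\psi)\le d+\ell\le\sqrt2\,\sqrt{d^2+\ell^2},
\end{equation}
and that the first inequality is an equality when $\psi$ is a translate of $\varphi$. This is the Pythagoras equality.

\subsection{Pythagoras inequalities are optimal on pure states}

\begin{thm}\label{sharp}
For any $\delta,\ell>0$, there are pure states $\psi_n$ of the Moyal plane such that
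\[
d_D(\omega_0,\psi_n)\to\delta,\qquad d'(\omega_0,\psi_n)\to\delta+\ell .
\]
The same limits hold for pure states of a sequence of unital even spectral triples on $M_{n+1}(\C)$. Taking $\delta=\ell$, the constant $\sqrt2$ in \eqref{pyth} is optimal on pure states in both settings.
\end{thm}
\begin{proof}
For large $n$, put $\eta=\delta/r_n<1$ and let $\psi_n$ be the state given by $\sqrt{1-\eta}\,\ket0+\sqrt\eta\,\ket n$. For $f=f^*$,
\[
\psi_n(f)-\omega_0(f)=\eta(f_{nn}-f_{00})+2\sqrt{\eta(1-\eta)}\,\re f_{n0}.
\]
If $\norm{\nabla f}\le1$, the entries $(j-1,j)$ and $(n-1,0)$ in \eqref{Fock} give $|f_{nn}-f_{00}|\le r_n$ and $|f_{n0}|\le\sqrt{\theta/(2n)}$. Together with the element $\min(\rr-r_n,0)$, this shows
\[
\delta\le d_D(\omega_0,\psi_n)\le\delta+\sqrt{\theta/(2n)}.
\]

Now fix $j\ge1$ and take, for $n>j+1$,
\[
h=\max(1-\rr/r_j,\,0),\qquad u=\min\big(\max(\rr,r_{j+1})-r_n,\,0\big).
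\]
The operators $h$ and $\partial_\mu h$ are supported on the span of $\ket0,\dots,\ket j$, and the $\partial_\mu u$ on its orthogonal complement. Hence $\norm{\nabla'(u,h)}\le1+\ell/(2r_j)$, and \eqref{dprime} gives
\[
\Big(1+\frac\ell{2r_j}\Big)d'(\omega_0,\psi_n)\ge\eta(r_n-r_{j+1})+\frac\ell2(2-\eta).
\]
The right-hand side tends to $\delta+\ell$ as $n\to\infty$. We conclude by letting $j\to\infty$ and using $d'\le d+\ell$.

For the finite version, let $a_n$ be the compression of $a$ to the span of $\ket0,\dots,\ket n$. Let $M_{n+1}(\C)$ act on $\C^{n+1}\otimes\C^2$, with grading $\gamma^3$ and Dirac operator
\[
\sqrt{2/\theta}\begin{pmatrix}0&ia_n^*\\-ia_n&0\end{pmatrix}.
\]
The entries of $[a,f]$ used above are the same for $[a_n,f]$, and the commutators of the test elements are unchanged. So the proof applies as it stands.
\end{proof}

\subsection{Pythagoras equality}

\begin{thm}\label{rigid}
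Let $(\varphi,\psi)$ be aligned along $e$, with $d=d_D(\varphi,\psi)>0$ and $X$ as in \eqref{X}. Let $\nu,\nu'$ be the laws of $\x_{e^\perp}$ for the density matrices $\rho$ and $X/d$. Then
\begin{equation}\label{threshold}
d'(\varphi,\psi)>\sqrt{d^2+\ell^2}\qquad\text{whenever}\qquad\ell<2\,W_1(\nu,\nu').
\end{equation}
If $\varphi,\psi$ are pure, they satisfy Pythagoras equality for all $\ell>0$ if and only if $\psi$ is a translate of $\varphi$.
\end{thm}
\begin{proof}
Assume $d'(\varphi,\psi)\le\lambda\doteq\sqrt{d^2+\ell^2}$. Restrict \eqref{dprime} to $u,h\in\A$ and argue as in lemma \ref{current}. We obtain a selfadjoint operator $Z$ on $H\otimes\C^4$ with $\norm Z_1\le\lambda$ and
\begin{equation}\label{two}
\hat\sigma-\hat\rho=i\xi_\mu\hat Z_{\Gamma^\mu},\qquad
\tfrac\ell2(\hat\sigma+\hat\rho)=\hat Z_{\Gamma^0}-\tfrac{i\ell}2\,\xi_\mu\hat Z_{\Gamma^\mu S}.
\end{equation}
Write $\Gamma(e)=e_\mu\Gamma^\mu$. Near $\xi=0$ these equations give $\Tr Z_{\Gamma(e)}=e\cdot m=d$ and $\Tr Z_{\Gamma^0}=\ell$. So lemma \ref{sat} applies to
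\[
G\doteq\big(d\,\Gamma(e)+\ell\,\Gamma^0\big)/\lambda .
\]
The matrices $\Gamma(e^\perp)$ and $\ell\,\Gamma(e)-d\,\Gamma^0$ anticommute with $G$. The first one gives $Z_{\Gamma(e^\perp)}=0$, hence $Z_{\Gamma(e)}=X$ by lemma \ref{flow}. The second one then gives $Z_{\Gamma^0}=\ell X/d$.

The matrix $B\doteq\Gamma(e^\perp)S$ anticommutes with $\Gamma(e)$ and commutes with $\Gamma^0$. Thus
\[
\tfrac12(B+GBG)=\tfrac\ell\lambda\,G\,\Gamma^0B,
\]
and lemma \ref{sat} yields $\norm{Z_B}_1\le\ell$. On the line $\xi=te^\perp$ we have $\hat\sigma=\hat\rho$, and \eqref{two} becomes
\[
\hat\nu'(t)-\hat\nu(t)=\tfrac{it}2\,\hat Z_B(te^\perp).
\]
By lemma \ref{oned}, $W_1(\nu,\nu')\le\ell/2$. This proves \eqref{threshold}.

Let the states be pure, with $\Psi=\Theta(K)\Phi$, and assume Pythagoras equality for all $\ell$. Then $\nu=\nu'$. Since $K$ is a nonzero multiple of $\x_{e^\perp}$, \eqref{lawX} shows that $|\Theta'|=d$ almost everywhere on $\{\Phi\neq0\}$. By (S4) and (S3), $\Theta'=id\,\Theta$ on the half-plane. So $\Theta(z)$ is a constant multiple of $e^{idz}$, that is $\psi=\varphi_{de}$. The converse is the Pythagoras equality of \cite{MT}.
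\end{proof}

\begin{rem}
Let $\varphi$ be pure with $\varphi(K^{-2})<\infty$. Its orbit under $e^{-it/K}$ is a geodesic line made of pure states, and $|\Theta'|=t/k^2$ is constant on no set of positive measure. So any two distinct points of this line violate Pythagoras equality for small $\ell$. Being joined by a geodesic of pure states is therefore not enough for the equality to hold.
\end{rem}

\section{Applications}

\subsection{Symplectic orbits of coherent states}

For orbits of the affine symplectic group, \cite[\S4]{MT} gives an upper bound, and the exact distance when the two states are translates. The orbit of $\omega_0$ is the set of pure Gaussian states. The ratio of two Gaussian wave functions is the exponential of a polynomial of degree at most two. It is an inner function only if it has the form $ce^{itz}$ with $|c|=1$ and $t\ge0$. By theorem \ref{main}, $d_D>|m|$ for any two pure Gaussian states with different covariances.

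Theorem \ref{far} measures this excess. For Gaussian states, pure or not, with covariance matrices $\Sigma,\Sigma'$,
\[
d_D(\varphi,\psi_{Re})^2=|m+Re|^2+\Big(\sqrt{e^\perp\!\cdot\Sigma e^\perp}-\sqrt{e^\perp\!\cdot\Sigma'e^\perp}\Big)^2+o(1).
\]
For $\omega_0$ and its image under $M\in Sp(2,\R)$, the correction is $\frac\theta2\big(|M^Te^\perp|-1\big)^2$.

\subsection{Quantum length in the DFR model}

In the Doplicher--Fredenhagen--Roberts model, the square-length between two states with finite second moments is $d_{L^2}(\varphi,\psi)=(\varphi\otimes\psi)(|\x\otimes1-1\otimes\x|^2)$; see \cite[\S6.2]{MT}. Expanding the square gives
\[
d_{L^2}(\varphi,\psi)-\tfrac12d_{L^2}(\varphi,\varphi)-\tfrac12d_{L^2}(\psi,\psi)=|m(\varphi,\psi)|^2.
\]
In \cite{MT}, this quantity is identified with $d_D^2$ on coherent states. Theorem \ref{main} describes all the pairs for which the identification is valid.

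The laws of the $\x_e$, for all $e$, determine a state. So the limit in \eqref{introfar} vanishes in every direction if and only if $\psi$ is a translate of $\varphi$. For any other pair, the two notions of square-length still differ at large separation in some direction.

\section{Conclusion}

The translation formula of Martinetti and Tomassini is the simplest case of the formula \eqref{introformula} for inner functions, and Schur functions account for all the pairs of states whose spectral distance is Euclidean. For arbitrary states of finite energy on the plane, the defect at large separation is a quadratic Wasserstein distance. Pythagoras equality does not extend to pure states, even for finite spectral triples.

We have not obtained a closed formula for an arbitrary pair of states at finite separation. By proposition \ref{husimi}, applied to mixtures of coherent states as $\theta\to0$, such a formula would compute $W_1$ between arbitrary measures on the plane. The more modest case of two Gaussian states with different covariances remains open in general.

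\end{document}
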